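# One portfolio for every threshold: optimal large deviation rates in diffusion factor models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study long-term investment against a benchmark in the nonlinear factor model of Nagai and Puhalskii. The optimal decay rates of the shortfall and outperformance probabilities were known under a nondegeneracy condition and under hypotheses on the solution of an ergodic Bellman equation. We remove these hypotheses. We show that one explicit portfolio, which does not depend on the coefficients of the model, attains both optimal rates simultaneously for all thresholds, apart from one possible endpoint. It also attains the optimal risk-sensitive growth rates. We prove Puhalskii's conjecture that the risk-sensitive value is differentiable and strictly convex up to its blow-up point. Finally, we give a Gaussian model in which no time-homogeneous feedback attains the optimal shortfall rate.

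## 1. The model and the results

### 1.1 The model

Let $W$ be a $k$-dimensional Wiener process with respect to a filtration satisfying the usual conditions. The factor $X\in\mathbb R^l$, the safe asset $S^0$, the risky assets $S^1,\dots,S^n$ and the benchmark $Y$ satisfy
$$dX=\theta(X)dt+\sigma(X)dW,\qquad dS^0/S^0=r(X)dt,$$
$$dS^i/S^i=a^i(X)dt+(b(X)dW)^i,\qquad dY/Y=\alpha(X)dt+\beta(X)\cdot dW .$$
We always assume:

**(A)** All coefficients are globally Lipschitz, and $b,\sigma,\beta$ are bounded. The matrices $bb^T$ and $A=\sigma\sigma^T$ are uniformly positive definite. For some $\kappa>0$, $\mathbf Ee^{\kappa|X_0|^2}<\infty$.

We use two further conditions where stated.

**(S)** $\limsup_{|x|\to\infty}\theta(x)\cdot x/|x|^2<0$.

**(T)** Either $\mathbf Ee^{\kappa|X_0|^2}<\infty$ for all $\kappa$, or $X_0$ has the invariant law of $X$.

Put
$$\Pi=b^T(bb^T)^{-1}b,\qquad \mu=b^T(bb^T)^{-1}(a-r\mathbf 1),\qquad \gamma=r-\alpha+\tfrac12|\beta|^2,$$
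and let $\mathcal Lf=\frac12\operatorname{tr}(A\nabla^2f)+\theta\cdot\nabla f$.

A *portfolio* is a progressively measurable process $\pi$ of proportions of wealth, with $\int_0^T|\pi_t|^2dt<\infty$ a.s. for all $T$. Its wealth $Z^\pi$ starts at $Y_0$. With $v_t=b(X_t)^T\pi_t$,
$$R^\pi_T:=\log\frac{Z_T^\pi}{Y_T}=\int_0^T\Big(\gamma+v\cdot\mu-\tfrac12|v|^2\Big)dt+\int_0^T(v-\beta)\cdot dW,\qquad L_T^\pi:=\frac{R_T^\pi}T. \tag{1}$$

For $f\in C^2(\mathbb R^l)$, $u\in\mathbb R^n$ and $v=b^Tu$, define the following function of $x$:
$$\bar H_\lambda(f,u)=\mathcal Lf+\lambda\big(\gamma+v\cdot\mu-\tfrac12|v|^2\big)+\tfrac12\big|\lambda(v-\beta)+\sigma^T\nabla f\big|^2 .$$
Let $H_\lambda f$ be its maximum over $u$ if $0\le\lambda<1$, and its minimum over $u$ if $\lambda<0$. As in [P], set
$$F(\lambda)=\inf_{f\in C^2}\sup_x H_\lambda f(x)\quad(\lambda<1),\qquad F(1)=F(1-),\qquad F(\lambda)=\infty\quad(\lambda>1).$$
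Let $\bar\lambda=\sup\{\lambda:F(\lambda)<\infty\}$ and
$$J^{\rm s}_q=\sup_{\lambda\le0}(\lambda q-F(\lambda)),\qquad J^{\rm o}_q=\sup_{\lambda\ge0}(\lambda q-F(\lambda)),\qquad q_-=\lim_{\lambda\to-\infty}\frac{F(\lambda)}{\lambda}\in[-\infty,\infty).$$

### 1.2 Previous results

The strongest result I know that covers both criteria in this model is that of Puhalskii [P, Theorem 2.1]. It assumes (A), (S), some extra smoothness, and a nondegeneracy condition:

**(N)** $\sigma(I-\Pi)\sigma^T$ is uniformly positive definite, and the distance from $\beta$ to $\operatorname{ran}b^T+\operatorname{ran}\sigma^T$ is bounded away from zero.

The case $\beta=0$ is treated there in a remark. The theorem has two parts.

* **Shortfall.** Every portfolio satisfies $\liminf T^{-1}\log\mathbf P(L_T^\pi<q)\ge-J_q^{\rm s}$. Truncations of a feedback $\hat u$, which depends on $q$ and on the model, approach this bound *provided* a further condition on the solution of the Bellman equation holds.
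* **Outperformance.** The feedback $\hat u$ satisfies $\liminf T^{-1}\log\mathbf P(L_T>q)\ge-J^{\rm o}_q$. No portfolio does better, *provided* $X_0$ is bounded and the Bellman solutions for $0<\lambda<\bar\lambda$ are bounded below by affine functions.

Theorem 2.2 of [P] treats $\mathbf Ee^{\lambda R_T}$ under similar provisos. The remark after it conjectures that $F$ is differentiable and strictly convex on $(-\infty,\bar\lambda)$. This was known for $\lambda<0$ [PS] and for Pham's scalar Gaussian model [Ph].

Exact optimality of $\hat u$ for shortfall is obtained in [Na, Theorem 2.5] and [PS, Theorem 2.2], under an inequality on the gradient of the Bellman solution. Horizon-dependent optimal portfolios are obtained in [HNS] for Gaussian models, and in [Na, Theorem 2.4] when $Y=S^0$ and $|\mu|^2\ge c|x|^2-C$. The stability conditions of these papers, and (S), are special cases of the following condition, under which [PS] prove the shortfall lower bound.

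**(S′)** For some bounded Borel matrix function $\Phi$ and some symmetric positive definite matrix $\Psi$,
$$\limsup_{|x|\to\infty}\big(\theta-\Phi(a-r\mathbf 1)\big)(x)\cdot\Psi x/|x|^2<0.$$

### 1.3 New results

Call $u:\mathbb R^l\to\mathbb R^n$ a *step function* if it is a finite combination of indicators of dyadic cubes with coefficients in $\mathbb Q^n$. List all step functions as $u_1,u_2,\dots$, inserting copies of $0$ so that $\sup|u_i|\le i$.

For positive integers $i,j,\tau$, let $Z^{ij\tau}$ be the wealth of the portfolio that equals $u_i(X_t)$ for $t<\tau$ and $u_j(X_t)$ for $t\ge\tau$. Divide the initial capital among these portfolios once and for all:
$$Z^*_t=\sum_{i,j,\tau\ge1}\frac{2^{-i-j}}{\tau(\tau+1)}\,Z_t^{ij\tau}. \tag{2}$$
By Lemma 5 below, $Z^*$ is the wealth of a portfolio $\pi^*$. This rule uses only the observed factor and prices. It does not depend on the coefficients, the benchmark, the horizon, the threshold or the risk parameter. We write $R^*$ and $L^*$ for $R^{\pi^*}$ and $L^{\pi^*}$.

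**Theorem 1.** *Assume (A) and (S).*

*(a) For every $q\ne q_-$ and every $\lambda<0$,*
$$\lim_{T\to\infty}\tfrac1T\log\mathbf P(L_T^*\le q)=\lim_{T\to\infty}\tfrac1T\log\inf_\pi\mathbf P(L_T^\pi<q)=-J_q^{\rm s},$$
$$\lim_{T\to\infty}\tfrac1T\log\mathbf Ee^{\lambda R_T^*}=\lim_{T\to\infty}\tfrac1T\log\inf_\pi\mathbf Ee^{\lambda R^\pi_T}=F(\lambda).$$

*(b) If (T) holds, then for every $q\in\mathbb R$ and every $\lambda>0$ with $\lambda\neq\bar\lambda$,*
$$\lim_{T\to\infty}\tfrac1T\log\mathbf P(L_T^*>q)=\lim_{T\to\infty}\tfrac1T\log\sup_\pi\mathbf P(L_T^\pi\ge q)=-J_q^{\rm o},$$
$$\lim_{T\to\infty}\tfrac1T\log\mathbf Ee^{\lambda R_T^*}=\lim_{T\to\infty}\tfrac1T\log\sup_\pi\mathbf Ee^{\lambda R^\pi_T}=F(\lambda).$$

*(c) If (T) holds, then $L_T^*$ satisfies the large deviation principle with speed $T$ and rate function $J(y)=\sup_{\lambda\in\mathbb R}(\lambda y-F(\lambda))$.*

Under (N) we have $q_-=-\infty$ (Section 4), so no threshold is excluded in the setting of [P]. Theorem 1 needs neither (N) nor any hypothesis on Bellman solutions. In particular it covers complete markets and tradable benchmarks. The competing portfolios may depend on $T$.

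The shortfall statement extends to factors that need not be stable.

**Theorem 2.** *Assume (A) and (S′). Then Theorem 1(a) holds with $\pi^*$ replaced by a portfolio that depends on the model, but not on $q$, $\lambda$ or $T$.*

The next theorem settles the conjecture of [P].

**Theorem 3.** *Assume (A) and (S). Then $F$ is continuously differentiable on $(-\infty,\bar\lambda)$. It is strictly convex there unless some $\psi\in C^2$ satisfies*
$$\mu-\beta=\sigma^T\nabla\psi,\qquad \gamma+\tfrac12|\mu|^2-\mathcal L\psi=\text{const}. \tag{3}$$
*If (3) holds, then $F$ is linear on $(-\infty,1]$.*

Condition (3) forces $\beta\in\operatorname{ran}b^T+\operatorname{ran}\sigma^T$ everywhere, so it cannot hold under (N).

The last theorem shows that $\pi^*$ cannot be replaced by a time-homogeneous feedback, even for one threshold, and that (T) cannot be dropped.

**Theorem 4.** *There is a Gaussian model satisfying (A), (S) and (N) with the following properties.*

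*(a) For $X_0=0$ and $q=-1/3$, every portfolio of the form $\pi_t=u(X_t)$ with $u$ Borel satisfies*
$$\liminf_{T\to\infty} \tfrac1T\log\mathbf P(L^\pi_T<q)>-J^{\rm s}_q.$$

*(b) For a suitable Gaussian $X_0$ and $q=6$, some portfolio satisfies*
$$\liminf_{T\to\infty}\tfrac1T\log\mathbf P(L^\pi_T>q)>-J^{\rm o}_q.$$

### 1.4 Method and credits

An optimal investor sees an atypical growth rate $y$ when the market imitates another model whose log-optimal growth rate is $y$. The portfolio $\pi^*$ earns the log-optimal rate in all the relevant models at once. The main difficulty is the unbounded state space. We handle it by constructing a Lyapunov function for every $\lambda<\bar\lambda$ (Lemma 10) and gluing it to the Bellman solution at arbitrarily small cost (Lemma 11).

Mixing wealth processes is Cover's idea [Co]; see also [Al, CO]. For ergodic diffusions, [CSW] show that such a mixture attains the almost sure log-optimal growth rate. Merhav [Me] discusses strategies with universally optimal exponential moments for memoryless sources on finite alphabets. The change of measure in Section 6 follows [P, PS]. Section 3 adapts the theory of Kaise and Sheu [KS] to Lipschitz coefficients. For power utility, failure of the stationary candidate portfolio was observed in [FS, GR].

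## 2. Preliminaries

We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $B_\varrho=\{|x|<\varrho\}$. The positive constants $c$ and $C$ may change from line to line.

### 2.1 The Hamiltonian

For $h\in\mathbb R^k$ let
$$\mathcal L^hf=\mathcal Lf+\sigma h\cdot\nabla f,\qquad \ell(x,h)=\gamma-\beta\cdot h+\tfrac12|\mu+\Pi h|^2 .$$
For $v\in\operatorname{ran}b^T$,
$$\gamma+v\cdot\mu-\tfrac12|v|^2+(v-\beta)\cdot h=\ell(x,h)-\tfrac12|v-\mu-\Pi h|^2. \tag{4}$$
Consequently
$$\bar H_\lambda(f,u)=\max_h\Big\{\mathcal L^hf+\lambda\ell(x,h)-\tfrac12|h|^2-\tfrac\lambda2|v-\mu-\Pi h|^2\Big\}.$$
We may optimise over $v$ first. For $\lambda<0$ this is allowed because the quadratic is strictly convex in $v$ and strictly concave in $h$. Thus, for every $\lambda<1$,
$$\begin{aligned}H_\lambda f&=\max_h\big\{\mathcal L^hf+\lambda\ell(x,h)-\tfrac12|h|^2\big\}\\&=\mathcal Lf+\lambda\big(\gamma+\tfrac12|\mu|^2\big)+\tfrac12z\cdot(I-\lambda\Pi)^{-1}z,\end{aligned} \tag{5}$$
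where $z=\lambda(\mu-\beta)+\sigma^T\nabla f$ and $(I-\lambda\Pi)^{-1}=I+\frac\lambda{1-\lambda}\Pi$.

The maximiser in (5) is $h_{\lambda,f}=(I-\lambda\Pi)^{-1}z$. An optimal $u$ is given by $b^Tu=\mu+\Pi h_{\lambda,f}$. Completing the square,
$$\mathcal L^hf+\lambda\ell(x,h)-\tfrac12|h|^2=H_\lambda f-D,\qquad D=\tfrac12(h-h_{\lambda,f})\cdot(I-\lambda\Pi)(h-h_{\lambda,f})\ge0. \tag{6}$$

We use three consequences of (5). First, $H_\lambda f(x)$ is jointly convex in $(\lambda,\nabla f(x),\nabla^2f(x))$. Second,
$$\mathcal L^{h}(g-f)\le H_\lambda g-H_\lambda f\qquad\text{for }h=h_{\lambda,f}. \tag{7}$$
Third, if $|\nabla g|\le C\langle x\rangle$, then for $\lambda'$ near $\lambda$ and $0\le\eta\le1$,
$$\big|H_{\lambda'}(g-\eta|x|^2)-H_\lambda g\big|\le C\big(|\lambda'-\lambda|+\eta\big)\langle x\rangle^2. \tag{8}$$

### 2.2 Standard facts

Let $h:\mathbb R^l\to\mathbb R^k$ be Borel with $|h|\le C\langle x\rangle$.

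**(P1)** The stochastic exponential of $\int h(X)\cdot dW$ is a martingale, also when $h$ depends on time. Under the new measure $X$ has generator $\mathcal L^h$. This diffusion is unique in law, nonexplosive and strong Feller, with transition probabilities equivalent to Lebesgue measure [SV].

Suppose it has an invariant probability $m$. By the Doob–Khasminskii theorem [DZ, Chapter 4], $m$ is unique and equivalent to Lebesgue measure. For every initial law, the law of $X_t$ tends to $m$ in total variation, and $T^{-1}\int_0^T\phi(X_t)dt\to\int\phi\,dm$ a.s. for Borel $\phi\ge0$.

**(P2)** Suppose $0\le V\in C^2$ and $\mathcal L^hV\le C-\phi$ with $\phi\ge0$. If $\phi(x)\to\infty$ as $|x|\to\infty$, then $m$ exists. Whenever $m$ exists, $\int\phi\,dm\le C$. This follows from Itô's formula and the Krylov–Bogolyubov argument.

**(P3)** If $h$ is continuous, a probability $m$ with $\int\mathcal L^h\phi\,dm=0$ for all $\phi\in C_c^\infty$ is invariant [EK, Theorem 4.9.17].

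We also use three facts about a uniformly elliptic Lipschitz matrix $A$. Here $2l<p<\infty$.

**(E1)** Let $f\in W^{2,p}_{\rm loc}$. If $\operatorname{tr}(A\nabla^2f)$ is locally bounded, locally $C^{1/2}$, or locally Lipschitz, then $f$ is locally in $C^{1,1/2}$, $C^{2,1/2}$, or $W^{3,p}$, respectively. The usual interior estimates hold [GT, Theorems 6.2, 9.11, 9.19].

**(E2)** If $w\in W^{2,p}_{\rm loc}$ has a local maximum at $y$, then $\operatorname{ess\,lim\,inf}_{x\to y}\operatorname{tr}(A\nabla^2w)\le0$ [Bo].

**(E3)** Let $B$ be a ball. Let $\Xi(x,s,\xi)$ be a polynomial of degree at most two in $(s,\xi)$, with coefficients continuous on $\bar B$. Suppose that constants $s_-\le s_0\le s_+$ satisfy $\Xi(\cdot,s_-,0)\ge0\ge\Xi(\cdot,s_+,0)$. Then the problem
$$\tfrac12\operatorname{tr}(A\nabla^2\phi)+\Xi(x,\phi,\nabla\phi)=0\ \text{ in }B,\qquad \phi=s_0\ \text{ on }\partial B$$
has a solution $\phi\in W^{2,p}(B)$ with $s_-\le\phi\le s_+$ [AC].

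### 2.3 Countable mixtures

**Lemma 5.** *Let $\pi^\nu$, $\nu\ge1$, be portfolios with $|\pi_t^\nu|\le c_\nu\langle X_t\rangle$ and wealths $Z^\nu$. Let $w_\nu>0$ satisfy $\sum w_\nu=1$ and $\sum w_\nu c_\nu<\infty$. Then $\sum w_\nu Z^\nu$ is the wealth of the portfolio $\sum w_\nu Z^\nu\pi^\nu/\sum w_\nu Z^\nu$.*

*Proof.* Fix $T$. Let $\mathbf Q$ be the equivalent measure given by (P1) with $h=-\mu$, and let $\tilde W$ be its Wiener process. The discounted wealths $\tilde Z^\nu$, normalised to start at $1$, satisfy $d\tilde Z^\nu=\tilde Z^\nu v^\nu\cdot d\tilde W$. They are therefore positive $\mathbf Q$-supermartingales.

The maximal inequality and monotone convergence give
$$\mathbf Q\Big(\sup_{t\le T}\sum_{\nu>j}w_\nu(1+c_\nu)\tilde Z_t^\nu>\delta\Big)\le\delta^{-1}\sum_{\nu>j}w_\nu(1+c_\nu).$$
These tails decrease in $j$, so they tend to $0$ uniformly on $[0,T]$, a.s. Hence $\sum w_\nu\tilde Z^\nu$ and $\sum w_\nu\tilde Z^\nu\pi^\nu$ converge uniformly on $[0,T]$, a.s. The first sum is continuous and positive, and the second is pathwise bounded. The stochastic integrals may therefore be summed term by term, which proves the claim. ∎

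## 3. The Bellman equation

Consider operators
$$\mathcal Hf=\tfrac12\operatorname{tr}(A\nabla^2f)+\tfrac12\nabla f\cdot\Gamma\nabla f+\xi\cdot\nabla f+U .$$
We say that $\mathcal H$ is of *class $N$* if:

* $A$ and $\Gamma$ are symmetric, $N$-Lipschitz, and lie between $N^{-1}I$ and $NI$;
* $\xi$ and $U$ are locally Lipschitz, with $|\xi|+|\nabla\xi|\le N\langle x\rangle$ and $|U|+|\nabla U|\le N\langle x\rangle^2$ a.e.

By (A) and (5), $H_\lambda$ is of class $N$, with $N$ locally uniform in $\lambda<1$.

A *Lyapunov function* for $\mathcal H$ is a function $g\in C^2$ such that, for some $N$,
$$|\nabla g|\le N\langle x\rangle,\qquad \mathcal Hg\le N-|x|^2/N. \tag{9}$$

**Lemma 6.** *Let $\mathcal H$ be of class $N$, and let $3\le\varrho\le\infty$, $0\le\varepsilon\le1$ and $\Lambda\in\mathbb R$. Suppose that $f\in C^2(B_\varrho)$, $f(0)=0$, and*
$$\mathcal Hf=\varepsilon f+\Lambda\le N\langle x\rangle^2\quad\text{in }B_\varrho .$$
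*Then $|\nabla f|\le C\langle x\rangle$ in $B_{\varrho-1}$, $|\Lambda|\le C$, and $\|f\|_{C^{2,1/2}(B_s)}\le C_s$ for finite $s\le\varrho-2$. Here $C$ depends only on $N,l$, and $C_s$ only on $N,l,s$.*

*Proof.* We use Bernstein's method. By (E1), $f\in W^{3,p}_{\rm loc}$. Fix $x_0\in B_{\varrho-1}$, put $\rho=\langle x_0\rangle$, and work in the unit ball about $x_0$. Let $w=|\nabla f|^2$.

Differentiate the equation and take the scalar product with $\nabla f$. Dropping the nonnegative term $\varepsilon w$, we get a.e.
$$\operatorname{tr}(A\nabla^2w)\ge c|\nabla^2f|^2-C\Big(w^{1/2}|\nabla^2f|+(w^{1/2}+\rho)|\nabla w|+w^{3/2}+\rho w+\rho^2w^{1/2}\Big).$$
The equation itself gives
$$-\tfrac12\operatorname{tr}(A\nabla^2f)\ge \frac{w}{2N}-C\rho w^{1/2}-C\rho^2.$$
So, for $C_1$ large, on the open set $O=\{w>C_1\rho^2\}$ we have $|\nabla^2f|\ge cw$, and hence
$$\operatorname{tr}(A\nabla^2w)\ge cw^2-Cw^{1/2}|\nabla w|\quad\text{a.e. in }O.$$

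Let $\zeta=1-|x-x_0|^2$, and let $y$ be an interior maximum point of $\zeta^2w$. If $y\notin O$, then $w(x_0)\le C_1\rho^2$. If $y\in O$, then a.e. near $y$,
$$\operatorname{tr}\big(A\nabla^2(\zeta^2w)\big)\ge\zeta^2\big(cw^2-Cw^{1/2}|\nabla w|\big)-C\zeta|\nabla w|-Cw .$$
The right side is continuous, so by (E2) it is nonpositive at $y$. Since $\nabla(\zeta^2w)(y)=0$, we have $\zeta|\nabla w|\le4w$ at $y$. Dividing by $w$ gives $c\zeta^2w\le C(\zeta^2w)^{1/2}+C$ at $y$. Hence $w(x_0)\le C$. This proves the gradient bound.

In particular $|f|\le C$ on $\bar B_1$. The function $f+(C+1)|x|^2$ has an interior minimum in $B_1$, where $\nabla^2f\ge-2(C+1)I$. Evaluating the equation there bounds $\Lambda$ from below. Evaluating the hypothesis at $0$ gives $\Lambda\le N$. Applying (E1) twice gives the last estimate. ∎

**Lemma 7.** *Let $\mathcal H$ be of class $N$ and let $g$ satisfy (9). Then there are $\Lambda\in\mathbb R$ and $f\in C^2(\mathbb R^l)$ such that*
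$$\mathcal Hf=\Lambda,\qquad f(0)=0,\qquad|\nabla f|\le C\langle x\rangle,\qquad f\le g-g(0)+C,$$
*where $C$ depends only on $N$ and $l$.*

*Proof.* We may assume $g(0)=0$. For $j\ge3$ consider the problem
$$\mathcal H(g+\phi_j)=\phi_j/j\ \text{ in }B_j,\qquad\phi_j=-j^2\ \text{ on }\partial B_j.$$
By (E3), with $s_+=jN$ and $s_-$ sufficiently negative, it has a solution $\phi_j\le jN$. Put $f_j=g+\phi_j-\phi_j(0)$ and $\Lambda_j=\phi_j(0)/j$. By (E1), $f_j\in C^2(B_j)$, and
$$\mathcal Hf_j+g/j=f_j/j+\Lambda_j=(g+\phi_j)/j\le C\langle x\rangle^2 .$$
The operators $\mathcal H+g/j$ belong to a common class, so Lemma 6 applies uniformly in $j$.

In particular $\Lambda_j\ge-C$. For large $j$ this gives $\phi_j(0)>-j^2$, so $\phi_j$ attains its maximum at an interior point $x_j$. At that point
$$-C\le\phi_j(x_j)/j=\mathcal H(g+\phi_j)(x_j)\le\mathcal Hg(x_j)\le N-|x_j|^2/N .$$
Thus $|x_j|\le C$. The gradient bounds then give $f_j-g\le\phi_j(x_j)-\phi_j(0)\le C$. A subsequence of $(\Lambda_j,f_j)$ converges in $\mathbb R\times C^2_{\rm loc}$, and its limit has the stated properties. ∎

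## 4. A variational formula for $F$

A *tilt* is a Borel function $h:\mathbb R^l\to\mathbb R^k$ with $|h|\le C\langle x\rangle$ such that $\mathcal L^h$ has an invariant probability $m_h$ with finite second moment. Its log-optimal growth rate and its entropy rate are
$$\mathsf q(h)=\int\ell(x,h(x))\,dm_h,\qquad \mathsf e(h)=\tfrac12\int|h|^2dm_h .$$
Define a lower semicontinuous convex function by
$$G(\lambda)=\sup_{h\text{ a tilt}}\big(\lambda\mathsf q(h)-\mathsf e(h)\big),\qquad\lambda\in\mathbb R.$$

**Lemma 8.** *Let $\lambda<1$, let $h$ be a tilt, and let $f\in C^2$ satisfy $H_\lambda f\le C\langle x\rangle^2$. With $D$ as in (6), both $H_\lambda f$ and $D$ are $m_h$-integrable, and*
$$\lambda\mathsf q(h)-\mathsf e(h)=\int(H_\lambda f-D)\,dm_h .$$

*Proof.* Put
$$\phi_1=C\langle x\rangle^2-\lambda\ell(x,h)+\tfrac12|h|^2\in L^1(m_h),\qquad \phi_2=C\langle x\rangle^2-H_\lambda f+D\ge D.$$
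By (6), $\mathcal L^hf=\phi_1-\phi_2$. The formula for $h_{\lambda,f}$ gives $|\sigma^T\nabla f|^2\le C'(\langle x\rangle^2+\phi_2)$.

For the stationary $\mathcal L^h$-diffusion, Itô's formula reads
$$f(X_T)-f(X_0)=\int_0^T(\phi_1-\phi_2)(X_t)\,dt+M_T .$$
By the strong law for continuous local martingales,
$$M_T=o\Big(\int_0^T\big(\langle X_t\rangle^2+\phi_2(X_t)\big)dt\Big)\quad\text{a.s.}$$
By stationarity, $(f(X_T)-f(X_0))/T\to0$ in probability, and hence a.s. along a sequence of times. Divide by $T$ and apply the ergodic theorem along this sequence. We obtain $\int\phi_2\,dm_h=\int\phi_1\,dm_h<\infty$, which gives all the assertions. ∎

**Proposition 9.** *We have $F=G>-\infty$ on $(-\infty,1)$. If $\lambda<1$ and $F(\lambda)<\infty$, then $H_\lambda f=F(\lambda)$ has a $C^2$ solution with $|\nabla f|\le C\langle x\rangle$. Under (S), $F=G$ on all of $\mathbb R$ and $F(0)=0$.*

*Proof.* Fix $\lambda<1$. Lemma 8 gives $G(\lambda)\le F(\lambda)$.

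For the converse, choose $K\geq 1$ with $H_\lambda0\le K+(K-1)|x|^2$. Let $U_j=K(|x|^2-j)^+$ and $\mathcal H_j=H_\lambda-U_j$. These operators belong to a common class, and $\mathcal H_j0\le K+Kj-|x|^2$. Lemma 7 with $g=0$ gives solutions of $\mathcal H_jf_j=\Lambda_j$. Each $f_j$ is bounded above, vanishes at $0$, and has a gradient of linear growth.

Let $h_j=h_{\lambda,f_j}$. By (7),
$$\mathcal L^{h_j}(-f_j)\le\mathcal H_j0-\Lambda_j\le C_j-|x|^2.$$
So $h_j$ is a tilt by (P2), and in particular $G>-\infty$. Lemma 8 gives
$$\Lambda_j\le\Lambda_j+\int U_j\,dm_{h_j}=\lambda\mathsf q(h_j)-\mathsf e(h_j)\le G(\lambda).$$
If $G(\lambda)<\infty$, then Lemma 6 applies uniformly in $j$. A subsequential limit satisfies $H_\lambda f=\Lambda\le G(\lambda)$ and $|\nabla f|\le C\langle x\rangle$. Hence $F(\lambda)\le\Lambda\le G(\lambda)$. This proves the first two assertions.

Now assume (S). Then $h=0$ is a tilt, so $G(0)=0$. Let $\omega(x)$ be the normalised first column of $b(x)^T$, with its sign chosen measurably so that $x\cdot\sigma(x)\omega(x)\le0$. Then $\mathcal L^{t\omega}|x|^2\le C-c|x|^2$ uniformly in $t>0$. So the functions $t\omega$ are tilts whose invariant laws have uniformly bounded second moments. Therefore
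$$\mathsf e(t\omega)=t^2/2,\qquad\mathsf q(t\omega)\ge t^2/2-C(1+t). \tag{10}$$
It follows that $G(\lambda)=\infty$ for $\lambda>1$. Convexity and lower semicontinuity give $G(1)=G(1-)=F(1)$. ∎

For $\lambda<0$ we have $F(\lambda)/\lambda=\inf_h\big(\mathsf q(h)+\mathsf e(h)/|\lambda|\big)$. Hence
$$q_-=\inf_h\mathsf q(h). \tag{11}$$
Let $\beta^\perp$ be the orthogonal projection of $\beta$ onto $\ker b\cap\ker\sigma$. Under (S), $t\beta^\perp$ is a tilt and $\mathsf q(t\beta^\perp)=\mathsf q(0)-t\int|\beta^\perp|^2dm_0$. Thus (S) and (N) imply $q_-=-\infty$.

## 5. Lyapunov functions and upper bounds

**Lemma 10.** *Assume (S). Then $\bar\lambda>0$, and for every $\lambda<\bar\lambda$ the operator $H_\lambda$ has a Lyapunov function $g$ that is bounded below. If $\lambda\le0$ or (T) holds, it can be chosen so that $\mathbf Ee^{g(X_0)}<\infty$.*

*Proof.* Let $g_0=\kappa|x|^2$. If $\kappa>0$ is small, then $\mathbf Ee^{g_0(X_0)}<\infty$, and (S) gives, for each $\lambda\le0$,
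$$H_\lambda g_0\le\bar H_\lambda(g_0,0)=\mathcal Lg_0+\lambda\gamma+\tfrac12|\sigma^T\nabla g_0-\lambda\beta|^2\le C-c|x|^2. \tag{12}$$
This settles the case $\lambda\le0$. By (8), $g_0$ is also a Lyapunov function for small $\lambda>0$. So $\bar\lambda>0$.

Let $0<\lambda<\lambda'<\bar\lambda$ and $t=\lambda/\lambda'$. Let $f$ be the solution at $\lambda'$ from Proposition 9, and put $g=tf+(1-t)g_0$. By joint convexity,
$$H_\lambda g\le tF(\lambda')+(1-t)H_0g_0\le C-c|x|^2 .$$
So $g$ is a Lyapunov function. Since $\lambda>0$, we have $\bar H_\lambda(g,0)\le H_\lambda g$. Also, $\gamma$ and $\beta\cdot\sigma^T\nabla g$ grow at most linearly. Therefore
$$\mathcal Lg+\tfrac12|\sigma^T\nabla g|^2\le C-c|x|^2. \tag{13}$$

By (13) and (S), both $\mathcal Lg$ and $\mathcal L|x|^4$ are negative outside some closed ball $B$. For $\eta>0$ the function $g+\eta|x|^4$ tends to infinity. At its global minimum its image under $\mathcal L$ is nonnegative, so the minimum lies in $B$. Letting $\eta\downarrow0$ gives $g\ge\min_Bg$.

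Since $g\le C\langle x\rangle^2$, the first alternative in (T) gives $\mathbf Ee^{g(X_0)}<\infty$. For the second alternative, (13) gives $\mathcal Le^g\le(C-c|x|^2)e^g\le C'-e^g$. Thus $\int e^gdm_0<\infty$ by (P2). ∎

**Lemma 11.** *Let $\lambda<1$, and let $g$ be a Lyapunov function for $H_\lambda$.*

*(a) The equation $H_\lambda f=F(\lambda)$ has exactly one $C^2$ solution $f^\lambda$ with $f^\lambda(0)=0$. The function $h^\lambda=h_{\lambda,f^\lambda}$ is a tilt, and $F(\lambda)=\lambda\mathsf q(h^\lambda)-\mathsf e(h^\lambda)$. There are $\eta,C>0$ such that, for all $\lambda'$ in a neighbourhood of $\lambda$,*
$$|\nabla f^{\lambda'}|\le C\langle x\rangle,\qquad g-f^{\lambda'}\ge\eta|x|^2-C. \tag{14}$$

*(b) For every $\varepsilon>0$ there is $\tilde f\in C^2$ that equals $g$ outside a compact set and satisfies $H_\lambda\tilde f\le F(\lambda)+\varepsilon$ everywhere.*

*Proof.* (a) By (8), for some $\eta>0$ both $g$ and $g-\eta|x|^2$ are Lyapunov functions for $H_{\lambda'}$, with constants uniform for $\lambda'$ near $\lambda$. Lemma 7, applied to $g-\eta|x|^2$, gives a solution of $H_{\lambda'}f=\Lambda$ satisfying (14).

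By (7) and (P2) with $V=g-f+C$, the function $h=h_{\lambda',f}$ is a tilt. Lemma 8 and Proposition 9 give
$$F(\lambda')\le\Lambda=\lambda'\mathsf q(h)-\mathsf e(h)\le F(\lambda').$$
If $f_1$ is another solution, Lemma 8 applied to $f_1$ and $h$ gives $\int D\,dm_h=0$. Thus $h_{\lambda',f_1}=h$ a.e., and so $\nabla f_1=\nabla f$.

(b) Fix a $C^1$ function $\chi:\mathbb R\to(0,1]$ with $\chi(s)=e^s$ for $s\le-1$ and $\chi(s)=1$ for $s\ge0$. Then $|\chi'|\le C\chi$. For $\delta,K>0$ put
$$\phi(s)=K+\int_K^s\chi(\delta(t-K))\,dt,\qquad V=g-f^\lambda,\qquad\tilde f=f^\lambda+\phi(V),\qquad w=\phi'(V)\in(0,1].$$
We have $\phi(s)=s$ for $s\ge K$, and $V\to\infty$ by (14). So $\tilde f=g$ outside a compact set. Moreover,
$$\nabla\tilde f=(1-w)\nabla f^\lambda+w\nabla g,\qquad\nabla^2\tilde f=(1-w)\nabla^2f^\lambda+w\nabla^2g+\phi''(V)\nabla V\nabla V^T .$$
We use convexity at each point, together with $|\phi''(V)|\le C\delta w$ and $|\nabla V|\le C\langle x\rangle$. This gives
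$$H_\lambda\tilde f\le(1-w)F(\lambda)+wH_\lambda g+C\delta w\langle x\rangle^2 .$$
Fix $\delta$ small, independently of $K$. Then
$$H_\lambda\tilde f\le F(\lambda)+w\,(C-c|x|^2),$$
with $C$ and $c$ independent of $K$. As $K\to\infty$, $w\to0$ uniformly on the ball where $C-c|x|^2\ge0$. Taking $K$ large finishes the proof. ∎

By Itô's formula and (1), for every portfolio $\pi$ and every $f\in C^2$ the process
$$\exp\Big(\lambda R_t^\pi+f(X_t)-f(X_0)-\int_0^t\bar H_\lambda(f,\pi_s)(X_s)\,ds\Big)$$
is a positive local martingale starting at $1$. Conditioning on the information at time $0$, we obtain
$$\bar H_\lambda(f,\pi_t)(X_t)\le\Lambda\ \text{ for all }t\quad\Longrightarrow\quad\mathbf Ee^{\lambda R_T^\pi}\le e^{\Lambda T-\inf f}\,\mathbf Ee^{f(X_0)}. \tag{15}$$

**Proposition 12.** *Assume (S), and let $\varepsilon>0$.*

*(a) If $\lambda<0$, there is a step function $u$ such that $\pi_t=u(X_t)$ satisfies $\mathbf Ee^{\lambda R_T^\pi}\le Ce^{(F(\lambda)+2\varepsilon)T}$ for all $T$.*

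*(b) If $0<\lambda<\bar\lambda$ and (T) holds, then $\sup_\pi\mathbf Ee^{\lambda R_T^\pi}\le Ce^{(F(\lambda)+\varepsilon)T}$ for all $T$.*

*Proof.* Take $g$ from Lemma 10 and $\tilde f$ from Lemma 11(b). Then $\tilde f$ is bounded below and $\mathbf Ee^{\tilde f(X_0)}<\infty$.

In case (b), $\bar H_\lambda(\tilde f,u)\le H_\lambda\tilde f$ for all $u$. So (15) applies to every portfolio.

In case (a), $g=g_0$. By (12), $\bar H_\lambda(\tilde f,0)\le F(\lambda)$ outside a large cube $[-j,j)^l$. The minimiser of $\bar H_\lambda(\tilde f,\cdot)$ is continuous in $x$. Let $u$ be a step function that vanishes outside the cube and is uniformly close to this minimiser inside it. Then $\bar H_\lambda(\tilde f,u(x))(x)\le F(\lambda)+2\varepsilon$ for all $x$, and (15) applies. ∎

## 6. Lower bounds

This section uses only (A). Let $G^*(y)=\sup_\lambda(\lambda y-G(\lambda))$.

**Proposition 13.** *For every $y\in\mathbb R$ and $\delta>0$,*
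$$\liminf_{T\to\infty}\tfrac1T\log\inf_\pi\mathbf P(L_T^\pi<y+\delta)\ge-G^*(y),$$
$$\liminf_{T\to\infty}\tfrac1T\log\mathbf P(|L_T^*-y|<\delta)\ge-G^*(y).$$

*Proof.* **Step 1: reduction to two tilts.** The function $G$ is the conjugate of $y\mapsto\inf\{\mathsf e(h):\mathsf q(h)=y\}$. So $G^*$ is the closed convex hull of this function. On the real line, combinations of two points suffice to form the convex hull [Ro, Theorem 12.2 and Corollary 17.1.5].

Thus each finite pair $(y,G^*(y))$ is a limit of pairs
$$(\bar y,\bar{\mathsf e})=s\big(\mathsf q(h_1),\mathsf e(h_1)\big)+(1-s)\big(\mathsf q(h_2),\mathsf e(h_2)\big),$$
where $h_1,h_2$ are tilts and $0<s<1$. It suffices to prove both bounds with $(\bar y,\bar{\mathsf e})$ in place of $(y,G^*(y))$.

**Step 2: change of measure.** Let $\tau=\lceil sT\rceil$. Put $\mathbf h_t=h_1(X_t)$ for $t<\tau$ and $\mathbf h_t=h_2(X_t)$ for $t\ge\tau$. By (P1) there is a measure $\mathbf Q_T$ under which $\tilde W=W-\int\mathbf h\,dt$ is a Wiener process on $[0,T]$, with
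$$\log\frac{d\mathbf Q_T}{d\mathbf P}=\int_0^T\mathbf h\cdot d\tilde W+\frac12\int_0^T|\mathbf h|^2dt .$$
For $\phi_i\in L^1(m_{h_i})$ we have, in $\mathbf Q_T$-probability,
$$\frac1T\int_0^\tau\phi_1(X_t)dt\to s\int\phi_1dm_{h_1},\qquad\frac1T\int_\tau^T\phi_2(X_t)dt\to(1-s)\int\phi_2dm_{h_2}. \tag{16}$$
The first limit is (P1). For the second, the law of $X_\tau$ tends to $m_{h_1}$ in total variation. We may therefore apply (P1) to the $\mathcal L^{h_2}$-diffusion with the fixed initial law $m_{h_1}$.

A stochastic integral whose quadratic variation is $O(T)$ in probability is $o(T)$ in probability. Hence $T^{-1}\log(d\mathbf Q_T/d\mathbf P)\to\bar{\mathsf e}$ in $\mathbf Q_T$-probability. It follows that, uniformly over events $E$,
$$\mathbf Q_T(E)\ge\tfrac12\quad\Longrightarrow\quad\mathbf P(E)\ge\exp\big(-\bar{\mathsf e}T-o(T)\big). \tag{17}$$

**Step 3: arbitrary portfolios.** Let $v^\circ=\mu+\Pi\mathbf h$. By (1) and (4),
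$$R_T^\pi=R_T^\circ+M_T^\pi-\tfrac12[M^\pi]_T, \tag{18}$$
where
$$R_T^\circ=\int_0^T\ell(X,\mathbf h)\,dt+\int_0^T(v^\circ-\beta)\cdot d\tilde W,\qquad M_T^\pi=\int_0^T(v-v^\circ)\cdot d\tilde W .$$
By (16), $R_T^\circ/T\to\bar y$ in $\mathbf Q_T$-probability. The exponential supermartingale inequality gives
$$\mathbf Q_T\big(M_T^\pi-\tfrac12[M^\pi]_T\ge\delta T/2\big)\le e^{-\delta T/2}$$
for every $\pi$. Therefore $\inf_\pi\mathbf Q_T(L_T^\pi<\bar y+\delta)\to1$. Now (17) gives the first bound.

**Step 4: the mixture.** Step functions are dense in each $L^2(m_{h_i})$. The functions $\mu+\Pi h_i$ have linear growth and take values in $\operatorname{ran}b^T$. So there are indices $i,j$ with
$$\int|b^Tu_i-\mu-\Pi h_1|^2dm_{h_1}<\delta,\qquad\int|b^Tu_j-\mu-\Pi h_2|^2dm_{h_2}<\delta .$$
By (16) and (18), $T^{-1}\log(Z_T^{ij\tau}/Y_T)$ converges in $\mathbf Q_T$-probability to a number larger than $\bar y-\delta/2$. The weight of $Z^{ij\tau}$ in (2) is at least $cT^{-2}$. Hence $\mathbf Q_T(L^*_T>\bar y-\delta)\to1$.

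Together with Step 3, this gives $\mathbf Q_T(|L_T^*-\bar y|<\delta)\to1$. Now (17) gives the second bound. ∎

## 7. Proofs of Theorems 1 and 2

We use two facts from convex analysis. First, a lower semicontinuous proper convex function on $\mathbb R$ is continuous on the closure of its domain, as an extended-valued function. Second, if $G^*$ is finite somewhere in $(-\infty,q)$, then Lagrange duality [Ro, Theorem 28.2] gives
$$\inf_{y<q}G^*(y)=\inf_{y\le q}G^*(y)=\sup_{\lambda\le0}(\lambda q-G(\lambda)). \tag{19}$$
The symmetric statement holds for $(q,\infty)$ and $\lambda\ge0$. Note also that $G^*(\mathsf q(h))\le\mathsf e(h)<\infty$ for every tilt $h$.

**Proof of Theorem 1.** By Proposition 9, $G=F$ and $G^*=J$.

(a) For each $i$, $Z^*$ is at least a fixed positive multiple of the wealth of the portfolio $u_i(X_t)$. Proposition 12(a) therefore gives
$$\limsup_{T\to\infty}\tfrac1T\log\mathbf Ee^{\lambda R^*_T}\le F(\lambda)\qquad\text{for all }\lambda<0. \tag{20}$$
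By Chebyshev's inequality, $\limsup T^{-1}\log\mathbf P(L_T^*\le q)\le-J_q^{\rm s}$ for every $q$.

If $q<q_-$, then $J^{\rm s}_q=\infty$ and the first assertion follows. If $q>q_-$, then (11), (19) and Proposition 13 give
$$\liminf_{T\to\infty}\tfrac1T\log\inf_\pi\mathbf P(L_T^\pi<q)\ge-J_q^{\rm s}.$$
Since $\inf_\pi\mathbf P(L_T^\pi<q)\le\mathbf P(L_T^*\le q)$, the first assertion follows in this case too.

For $\lambda<0$ we have $\mathbf Ee^{\lambda R_T^\pi}\ge e^{\lambda(y+\delta)T}\mathbf P(L^\pi_T<y+\delta)$. Proposition 13 gives
$$\liminf_{T\to\infty}\tfrac1T\log\inf_\pi\mathbf Ee^{\lambda R_T^\pi}\ge\sup_y(\lambda y-G^*(y))=F(\lambda).$$
Together with (20), this proves the second assertion.

(b) By Proposition 12(b) and Chebyshev's inequality,
$$\limsup_{T\to\infty}\tfrac1T\log\sup_\pi\mathbf P(L_T^\pi\ge q)\le-\sup_{0<\lambda<\bar\lambda}(\lambda q-F(\lambda))=-J^{\rm o}_q .$$
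By (10), $J$ is finite at arbitrarily large points. Proposition 13 and the symmetric form of (19) give
$$\liminf_{T\to\infty}\tfrac1T\log\mathbf P(L_T^*>q)\ge-\inf_{y>q}J(y)=-J^{\rm o}_q.$$

For $\lambda>0$ we have $\mathbf Ee^{\lambda R_T^*}\ge e^{\lambda(y-\delta)T}\mathbf P(|L_T^*-y|<\delta)$. Hence $\liminf T^{-1}\log\mathbf Ee^{\lambda R^*_T}\ge F(\lambda)$. The matching upper bound, uniform over portfolios, is Proposition 12(b) for $\lambda<\bar\lambda$. It is trivial for $\lambda>\bar\lambda$.

(c) The lower bound for open sets is Proposition 13. Put $q_0=\mathsf q(0)$. Since $F(\lambda)\ge\lambda q_0$ and $F(0)=0$, we have $J(q_0)=0$, $J(y)=J_y^{\rm s}$ for $y\le q_0$, and $J(y)=J_y^{\rm o}$ for $y\ge q_0$.

The upper bound is trivial for a closed set containing $q_0$. Any other closed set is covered by at most two half-lines pointing away from $q_0$, with endpoints in the set. The Chebyshev bounds from (a) and (b) finish the proof. ∎

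**Proof of Theorem 2.** The proof of Theorem 1(a) needs only $F=G$ on $(-\infty,0]$, Proposition 13, and (20). The first two do not require (S). So it suffices to construct a portfolio satisfying (20).

Fix $\lambda<0$, and let $g=\kappa\,x\cdot\Psi x$ with $0<\kappa\le1$. We have $|a-r\mathbf 1|\le C|\mu|$, so (S′) gives
$$\theta\cdot\nabla g\le C-c\kappa|x|^2+C\kappa|\mu||x|.$$
The coefficient of $|\mu|^2$ in (5) is $\lambda/(2(1-\lambda))$. Hence
$$H_\lambda g\le C\langle x\rangle-c\kappa|x|^2-\frac{|\lambda|}{2(1-\lambda)}|\mu|^2+C\kappa|\mu||x|+C\kappa^2|x|^2,$$
with constants independent of $\kappa$. By Young's inequality, $g$ is a Lyapunov function for small $\kappa$. For small $\kappa$ we also have $\mathbf Ee^{g(X_0)}<\infty$.

Given $\varepsilon>0$, take $\tilde f$ from Lemma 11(b). Let $u_{\lambda,\varepsilon}(x)$ minimise $\bar H_\lambda(\tilde f,\cdot)(x)$. This feedback has linear growth. By (15), it satisfies $\mathbf Ee^{\lambda R_T}\le Ce^{(F(\lambda)+\varepsilon)T}$.

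Use Lemma 5, with sufficiently fast decreasing weights, to mix these feedbacks over all rational $\lambda<0$ and rational $\varepsilon>0$. The mixture satisfies (20) for rational $\lambda$. Hölder's inequality and the continuity of $F$ extend (20) to all $\lambda<0$. ∎

## 8. Proof of Theorem 3

**Differentiability.** By Lemmas 10 and 11 and Proposition 9, $\mathsf q(h^\lambda)$ is a subgradient of $F$ at each $\lambda<\bar\lambda$. It suffices to show that this subgradient is continuous in $\lambda$.

Let $\lambda_j\to\lambda$. Write $h_j=h^{\lambda_j}$ and $m_j=m_{h_j}$. Lemma 6, the continuity of $F$, and the uniqueness in Lemma 11(a) imply that $f^{\lambda_j}\to f^\lambda$ in $C^2_{\rm loc}$. Thus $h_j\to h^\lambda$ locally uniformly, and $|h_j|\le C\langle x\rangle$.

Let $g$ be a Lyapunov function for $H_\lambda$, and put $V_j=g-f^{\lambda_j}+C$. By (7), (8) and (14), uniformly for large $j$,
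$$\eta|x|^2\le V_j\le C\langle x\rangle^2,\qquad|\nabla V_j|\le C\langle x\rangle,\qquad\mathcal L^{h_j}V_j\le C-c|x|^2 .$$
Therefore
$$\mathcal L^{h_j}V_j^2=2V_j\mathcal L^{h_j}V_j+|\sigma^T\nabla V_j|^2\le C-c|x|^4 .$$
By (P2), the fourth moments of the $m_j$ are uniformly bounded.

Every weak limit point $m$ of $(m_j)$ satisfies $\int\mathcal L^{h^\lambda}\phi\,dm=0$ for all $\phi\in C_c^\infty$. By (P3) and (P1), $m=m_{h^\lambda}$. The functions $\ell(x,h_j(x))$ converge locally uniformly and are bounded in absolute value by $C\langle x\rangle^2$. The fourth-moment bound now gives $\mathsf q(h_j)\to\mathsf q(h^\lambda)$. Hence $F$ is $C^1$, with $F'(\lambda)=\mathsf q(h^\lambda)$.

**Strict convexity.** Suppose that $F$ is affine on an open interval containing two points $\lambda_1\ne\lambda_2$. Put $h=h^{\lambda_1}$. Then $\lambda_2\mathsf q(h)-\mathsf e(h)=F(\lambda_2)$. Lemma 8, applied to $f^{\lambda_2}$ and $h$, gives $h^{\lambda_2}=h$.

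Choose $\phi,\psi\in C^2$ with $f^{\lambda_i}=\phi-\lambda_i\psi$ for $i=1,2$. Consider the identities
$$(I-s\Pi)h=s(\mu-\beta)+\sigma^T\nabla(\phi-s\psi),$$
$$\mathcal L^h(\phi-s\psi)+s\ell(x,h)-\tfrac12|h|^2=s\mathsf q(h)-\mathsf e(h).$$
They hold for $s=\lambda_1,\lambda_2$ and are affine in $s$. So they hold for all $s$.

At $s=0$ they say that $h=\sigma^T\nabla\phi=h_{0,\phi}$ and $H_0\phi=-\mathsf e(h)$. Since $F(0)=0$, this forces $\mathsf e(h)=0$. Hence $h=0$ and $\phi$ is constant. The two identities at $s=1$ now give (3).

Conversely, suppose that (3) holds with constant $q_1$. By (5), $H_\lambda(-\lambda\psi)=\lambda q_1$ for all $\lambda<1$. Hence $\lambda\mathsf q(0)\le F(\lambda)\le\lambda q_1$. Taking $\lambda$ of both signs gives $q_1=\mathsf q(0)$, so $F$ is linear on $(-\infty,1]$. ∎

## 9. Proof of Theorem 4

Take $l=n=1$, $k=3$, and
$$\theta(x)=-x,\quad\sigma=(-4,2,0),\quad a(x)=x,\quad r=0,\quad b=(1,0,0),\quad\alpha=\tfrac12,\quad\beta=(0,0,1)^T .$$
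Conditions (A), (S) and (N) hold. We have $\gamma=0$, $\mu=(x,0,0)^T$ and $\ell(x,h)=\frac12(x+h^{(1)})^2-h^{(3)}$, where $h^{(i)}$ denotes a coordinate. The invariant law of $X$ is $\mathcal N(0,10)$, so $\mathsf q(0)=5$.

For $\lambda=-2$ and $f=-x^2/4$, formula (5) gives $h:=h_{\lambda,f}=(0,-x,2)^T$ and $H_{-2}f=-3$. Under this tilt $X$ has drift $-3x$ and invariant variance $10/3$. Thus
$$\mathsf q(h)=-\tfrac13,\qquad\mathsf e(h)=\tfrac{11}3,\qquad -2\,\mathsf q(h)-\mathsf e(h)=-3.$$
It follows that $F(-2)=-3$, $F'(-2)=-1/3$ and $J^{\rm s}_{-1/3}=11/3$. The candidate feedback of [P] is $\hat u(x)=x$.

**(a), first case: $u(x)\ne x$ on a set of positive Lebesgue measure.** Then
$$d=\int\min\big(1,|u(x)-x|^2\big)\,dm_h>0.$$
Use the measures $\mathbf Q_T$ of Section 6 with $h_1=h$ and $h_2=0$. In both phases $v^\circ=(X,0,0)^T$. By (16), $[M^\pi]_T/T\ge sd-o(1)$ in probability. Also,
$$\mathbf Q_T\big(M_T^\pi-\tfrac14[M^\pi]_T>\delta T\big)\le e^{-\delta T/2}.$$
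So (18) shows that, with $\mathbf Q_T$-probability tending to one,
$$L_T^\pi\le-\frac s3+5(1-s)-\frac{sd}4+2\delta .$$
For $s$ close to $1$ and $\delta$ small, the right side is less than $-1/3$. By (17),
$$\liminf_{T\to\infty}\tfrac1T\log\mathbf P(L_T^\pi<-\tfrac13)\ge-\tfrac{11}3s>-\tfrac{11}3.$$

**(a), second case: $u(x)=x$ a.e.** Then
$$R_T^\pi=\frac12\int_0^TX_t^2dt+\int_0^TX_t\,dW_t^{(1)}-W_T^{(3)}. \tag{21}$$
Change measure so that $W$ has drift $(0,-X,1)^T$ on $[0,T-1)$, and drift $(-\sqrt T(2t+t^2),0,0)^T$ at time $T-1+t$ for $0\le t\le1$. The limits below are in probability under the new measures.

On $[0,T-1)$ the factor again has drift $-3x$. This interval contributes $\frac53-1=\frac23$ to $L^\pi_T$ in the limit. It contributes $\frac53+\frac12=\frac{13}6$ to the logarithm of the density divided by $T$.

On the last interval, solving the linear equation for $X$ gives $X_{T-1+t}=4\sqrt T\,t^2+O(1)$, uniformly in $t$. The two limiting contributions of this interval are
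$$\int_0^1\big(8t^4-4t^2(2t+t^2)\big)dt=-\frac65,\qquad\frac12\int_0^1(2t+t^2)^2dt=\frac{19}{15}.$$
Hence $L_T^\pi\to-\frac8{15}<-\frac13$. As in (17),
$$\liminf_{T\to\infty}\tfrac1T\log\mathbf P(L_T^\pi<-\tfrac13)\ge-\tfrac{13}6-\tfrac{19}{15}=-\tfrac{103}{30}>-\tfrac{11}3 .$$

**(b)** Let $X_0\sim\mathcal N(0,\varsigma^2)$ and $\pi_t=X_t$. Write $X_t=X_0e^{-t}+X'_t$, where $X'$ starts at $0$ and is independent of $X_0$.

Conditionally on $X_0\in[4\sqrt T,4\sqrt T+1]$, formula (21) gives $L_T^\pi\to5+4=9$ in probability. This event has probability $\exp(-8T/\varsigma^2+o(T))$. Thus
$$\liminf_{T\to\infty}\tfrac1T\log\mathbf P(L_T^\pi>6)\ge-8/\varsigma^2 .$$
On the other hand, $F'(0)=5$ by Theorem 3, so $J_6^{\rm o}>0$. This number does not depend on $\varsigma$. Taking $\varsigma$ large proves (b). ∎
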